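# Six-Dimensional Conformal Correlators from Five-Dimensional Towers at Complex Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every correlation function of local operators in a unitary six-dimensional superconformal field theory can be reconstructed from five-dimensional correlators with $SU(1,3)\times U(1)$ symmetry. We assume the Wightman axioms on the cylinder with polynomial energy bounds, and place no restriction on the number of points, the spins or the scaling dimensions. We first show that the inverse coupling $k$ of the five-dimensional gauge theory is not quantised by single-valuedness of its action, contrary to an earlier argument. For every $k$ in the upper half-plane we then construct towers that obey the Ward-Takahashi identities of the path integral and sum to the six-dimensional correlators up to $O(e^{-2\pi i/k})$. The tower at a single value of $k$ determines these correlators exactly. We also give necessary and sufficient conditions for enhancement to $SO(2,6)$.

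## 1 Introduction

Interacting superconformal field theories in six dimensions have no known Lagrangian, so it is natural to approach them through gauge theories in one dimension fewer. One such approach uses non-Lorentzian five-dimensional actions with an $SU(1,3)$ spacetime symmetry [2]. Lambert, Lipstein, Mouland and Richmond [1] showed that in these theories an operator of instanton number $n$ behaves as a mode of momentum $kn$ along a null direction $x^+$. They argued that $k\in\frac12\mathbb Z$ and proposed to recover six dimensions as a Fourier series at $k=1$. They also derived necessary conditions for this to work, the topological Ward-Takahashi identities, and solved them for scalar 2-point functions of even integer dimension.

The other explicit reconstructions that we know of are similarly restricted. They cover scalar 2- and 3-point functions with even dimensions [3, 4], disconnected free 4-point functions [3], and free fields [5, 6].

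The restriction comes from periodicity. A shift of $x^+$ by $2\pi$ is a central element of the covering of the conformal group. It acts on a multiplet of dimension $\Delta$ and spin $\ell$ as $e^{i\pi(\Delta-\ell)}$, so a series of period $2\pi$ has no room for anomalous dimensions. Time-ordered correlators can be made periodic on a double cover, under an assumption about their branch cuts [7]. We take a different route and make the period complex.

In this paper we obtain three results.

* The action is single-valued for every complex $k$.
* Every connected $N$-point function of a unitary six-dimensional superconformal theory is the transform of five-dimensional correlators that are holomorphic in their $U(1)$ charges. These obey all the ordinary and topological Ward-Takahashi identities. Their values at the charges $kn$, for one non-real $k$, determine the six-dimensional correlator.
* Conversely, within a natural analytic class, the $SU(1,3)\times U(1)$ identities and two topological identities are necessary and sufficient for invariance under $\mathfrak{so}(2,6)$.

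These results concern the action and the solutions of its Ward-Takahashi identities. We do not evaluate the interacting path integral.

The method adapts the imaginary-time formalism of thermal field theory to a null direction, and our uniqueness argument is that of Baym and Mermin [8]. A five-dimensional coupling also plays the role of an inverse temperature in localisation on $S^5$ [9]. Complex charges were already permitted in the representation theory of [3]. The extra ingredient here is a gap in the spectrum of the null momentum, which follows from supersymmetry. Related positivity bounds appear in [5] and, in four dimensions, in [10].

Section 2 fixes the geometry and the identities to be solved. Section 3 treats the coupling, and Section 4 proves the reconstruction theorem and its converse and works out examples. Section 5 contains our conclusions.

## 2 The Theory and Its Symmetries

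### 2.1 Review of the Five-dimensional Model

We follow the conventions of [1]. The coordinates on $\mathbb R^5$ are $x=(x^-,x^i)$ with $i=1,\dots,4$, and $\Omega_{ij}$ is anti-self-dual with $\Omega^2=-1$. The action $S$ is $k$ times a functional that does not depend on $k$.

The symmetry algebra $\mathfrak h=\mathfrak{su}(1,3)\oplus\mathfrak u(1)$ consists of the conformal Killing vectors of
$$
ds^2=-2\,dx^+\Big(dx^--\tfrac12\Omega_{ij}x^idx^j\Big)+dx^idx^i \tag{2.1}
$$
that commute with $\partial_+$. We write them as $G^{\rm 6d}=G^+\partial_++G_\partial$, where $G_\partial$ is a vector field on $\mathbb R^5$. The special generators $M_{i+}$ and $K_+$ have $G^+=x^i$ and $G^+=|\vec x|^2$ respectively. The five-dimensional translations, the rotations and the Lifshitz scaling have $G^+=0$.

An instanton insertion $(x_a,n_a)$ is a point around which $\frac1{8\pi^2}{\rm tr}\,F\wedge F$ has flux $n_a\in\mathbb Z$. The charges satisfy $\sum_an_a=0$. The only property of the action that we need is its variation, computed in [1]:
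$$
\delta_GS=k\sum_an_a\,G^+(x_a)\ . \tag{2.2}
$$
Under this variation the insertions move along $G_\partial$.

### 2.2 The Six-dimensional Geometry

The basic function of two points is
$$
z_{12}=z(x_1,x_2)=x_1^--x_2^-+\tfrac12\Omega_{ij}x_1^ix_2^j+\tfrac i4|\vec x_1-\vec x_2|^2\ ,\qquad \xi_{12}=-2iz_{12}\ . \tag{2.3}
$$
Since ${\rm Re}\,\xi_{12}\ge0$, we always take $|\arg\xi_{12}|\le\pi/2$.

Choose complex coordinates $w\in\mathbb C^2$ with $\bar w_1\cdot w_2=x_1^ix_2^i+i\Omega_{ij}x_1^ix_2^j$. Give $\mathbb C^4$ the Hermitian form
$$
\langle Y,Y'\rangle=\bar Y^0Y'^3+\bar Y^3Y'^0+\bar Y^1Y'^1+\bar Y^2Y'^2
$$
and set
$$
Y=e^{ix^+/2}\big(1,\ w,\ -2i\bar z(x,0)\big)\ . \tag{2.4}
$$
Then $Y$ is null and $\langle dY,dY\rangle$ is the metric (2.1). This is the usual embedding in the null cone of $\mathbb R^{2,6}=\mathbb C^{1,3}$, and $\mathfrak h=\mathfrak u(1,3)$ acts linearly on $Y$. For example, $P_-$ acts by $\delta Y^3=-2iY^0$ and $K_+$ by $\delta Y^0=-iY^3$.

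We let $x^+$ run over all of $\mathbb R$. The spacetime (2.1) is then conformal to the Lorentzian cylinder $\mathbb R\times S^5$ with one null geodesic removed. Minkowski space is the region $|x^+|<\pi$. The cylinder time $t$ is the phase of $Y^0-\frac12Y^3$, so
$$
2t=x^++\lambda(x)\ ,\qquad \lambda(x)=2\arg\Big(1+\tfrac14|\vec x|^2+ix^-\Big)\in(-\pi,\pi)\ . \tag{2.5}
$$
The orbits of $\partial_+$ on the cylinder form a sphere $S^5=\mathbb R^5\cup\{\infty\}$. Let $\mathcal K\cong U(3)$ be the subgroup of $SU(1,3)$ that preserves $Y^0-\frac12Y^3$ up to a phase. It acts transitively on this sphere and shifts $t$ by constants.

A shift of $x^+$ rotates all four components of $Y$ by a common phase. Its Hermitian generator is therefore
$$
P=\tfrac12(E-J_1-J_2-J_3)\ ,\qquad [P,\mathcal O]=-i\partial_+\mathcal O\ , \tag{2.6}
$$
where $E$ is the cylinder energy and the $J$'s rotate three orthogonal planes. Components of spinning operators are always taken in a frame independent of $x^+$.

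The squared distance that enters conformal correlators is
$$
s_{12}=-2\,{\rm Re}\langle Y_1,Y_2\rangle=e^{-ix^+_{12}/2}\xi_{12}+e^{ix^+_{12}/2}\bar\xi_{12}\ . \tag{2.7}
$$
Two points are spacelike separated precisely when $x_1\ne x_2$ and $|x_{12}^+-2\arg\xi_{12}|<\pi$. Let $\mathcal S_N$ be the open set of $N$ mutually spacelike points. Its fibre over distinct points $x_1,\dots,x_N\in\mathbb R^5$ is convex. The fibre is also non-empty, because the points can be put at equal $t$.

### 2.3 Ward-Takahashi Identities at General Charge

Under $\mathfrak h$ the complexified conformal algebra decomposes as
$$
\mathfrak{so}(2,6)_{\mathbb C}=\Lambda^2(\mathbf 4\oplus\bar{\mathbf 4})=\mathfrak h_{\mathbb C}\oplus\mathbf 6_{+1}\oplus\mathbf 6_{-1}\ . \tag{2.8}
$$
We give these summands the grades $m=0,+1,-1$. A generator $G$ of grade $m$ acts on a primary through a first-order differential operator $L_G$ whose coefficients are proportional to $e^{imx^+}$. We define a five-dimensional operator $L_G(p)$, for any complex $p$, by
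$$
L_G\big(e^{-ipx^+}\Phi(x)\big)=e^{-i(p-m)x^+}L_G(p)\,\Phi(x)\ . \tag{2.9}
$$

Let $\mathcal A(p;x)$ be a five-dimensional $N$-point function whose charges $p=(p_1,\dots,p_N)$ sum to zero, and let $e_a$ be the $a$-th unit vector. The identity associated with $G$ is
$$
\sum_{a=1}^NL^{(a)}_G(p_a+m)\,\mathcal A(p+me_a;x)=0\ ,\qquad \sum_ap_a=-m\ . \tag{2.10}
$$
For $m=0$ and $p_a=kn_a$ these are the Ward-Takahashi identities derived from the path integral in [1]. For $m=\pm1$ they are the topological identities. The two written out in [1] come from the components $D_\pm$ of grade $\pm1$ of the six-dimensional dilatation. On scalars,
$$
L_{D_\pm}(p)=\mp\frac p2+\frac\Delta4\pm\frac i8|\vec x|^2\partial_-+\frac14x^i\partial_i\mp\frac i4\Omega_{ij}x^j\partial_i\ . \tag{2.11}
$$

## 3 Instantons and the Allowed Values of $k$

Our construction needs non-real $k$, so we first revisit the quantisation argument of [1]. We use the same input: configurations of finite action, regular away from their instanton insertions, for which (2.2) holds. Since $SU(1,3)$ moves the point at infinity, the insertions must be allowed to lie anywhere on $S^5$.

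> **Claim 1.** For configurations with all insertions in $\mathbb R^5$, define
> $$S'=S+k\sum_an_a\lambda(x_a)\ .\tag{3.1}$$
> Then $S'$ extends continuously to configurations with an insertion at infinity. In particular $e^{iS'}$ is single-valued for every $k\in\mathbb C$.

While the insertions stay in $\mathbb R^5$, the action is a convergent integral of a gauge-invariant density, and so is single-valued. By (2.2) and (2.5),
$$
\delta_GS'=k\sum_an_a\big(G^++G_\partial\lambda\big)(x_a)=2k\sum_an_a\,(G^{\rm 6d}t)(x_a)\ . \tag{3.2}
$$
If $G$ lies in the Lie algebra of $\mathcal K$, then $G^{\rm 6d}t$ is constant. The variation then vanishes because $\sum_an_a=0$.

Now take any configuration $\varphi$, and let $g$ range over a small ball around the identity in $\mathcal K$. (On the Lagrange multiplier the transformations close only up to shifts that leave the Lagrangian unchanged [1], and these do not affect $S'$.) By transitivity, the elements $g$ for which $g\varphi$ has an insertion at infinity form a submanifold of codimension five. Its complement is connected, so $S'[g\varphi]$ takes a single value there.

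We define $S'[\varphi]$ to be this value. It agrees with (3.1) wherever (3.1) applies. It is continuous, because one choice of $g$ serves for all nearby configurations. This proves the claim.

Passing from $S$ to $S'$ multiplies each instanton operator by $e^{ikn\lambda(x)}$. This is the change of coordinate $x^+\to2t$, and it does not alter the theory.

We can now locate the phase found in [1]. The loop used there is generated by $P_-+\frac12K_+$, with parameter $\gamma\in[0,2\pi]$. This generator multiplies $Y^0-\frac12Y^3$ by $i$, so it lies in the Lie algebra of $\mathcal K$ and $S'$ is constant along the loop.

For an insertion with $\vec x\neq0$, $\lambda$ is continuous and periodic in $\gamma$. An insertion with $\vec x=0$ obeys $dx^-/d\gamma=1+(x^-)^2$ and passes through infinity twice. For such an insertion $d\lambda/d\gamma=2$, and $\lambda$ jumps from $\pi$ to $-\pi$ at each passage. If its charge is $n$, then $S$ changes continuously by $-4\pi kn$ and makes two jumps of $+2\pi kn$.

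The factor $e^{-4\pi ikn}$ obtained in [1] is the continuous part alone, and the jumps cancel it. Demanding that each jump be invisible in $e^{iS}$ would give $k\in\mathbb Z$. There is no need to demand this, since the jump only reflects the singularity of the coordinate $x^+$ at infinity.

The derivation of the Ward-Takahashi identities in [1] is a change of variables that does not use the reality of $k$. We therefore consider (2.10), with $m=0$ and $p_a=kn_a$, for complex $k$.

## 4 Recovering the Sixth Dimension

### 4.1 A Gap for the Null Momentum

We consider a unitary conformal field theory on the cylinder [11]. Its Hilbert space is a sum of lowest-weight multiplets, with a unique vacuum $|0\rangle$. Let $\mathcal D$ be the space of states on which all powers of $E$ are defined, with the norms $\|(1+E)^r\psi\|$. We use three properties.

* **(A1)** The conformal generators and the smeared fields $\mathcal O(f)$ map $\mathcal D$ continuously to itself, and $\mathcal O(f)\psi$ is continuous in $f\in C_c^\infty$. The fields transform covariantly.
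* **(A2)** Fields with spacelike separated supports commute.
* **(A3)** $P\ge1$ on the orthogonal complement of the vacuum.

The first two are standard axioms, with polynomial energy bounds included in (A1). The third is automatic in the theories of interest.

> **Lemma.** Property (A3) holds in every unitary $(1,0)$ or $(2,0)$ theory, for the orientation in which the reduction preserves three quarters of the supersymmetry.

It is enough to use a $(1,0)$ subalgebra. The raising supercharges have $E=\frac12$. In the stated orientation, which is that of [1], their weights $(J_1,J_2,J_3)$ are the three permutations of $(\frac12,\frac12,-\frac12)$ together with $(-\frac12,-\frac12,-\frac12)$. They therefore carry $P=0,0,0,1$. The bosonic raising operators have $E=1$ and $J_1+J_2+J_3=\pm1$, so they carry $P=0$ or $1$. Hence the minimum of $P$ in a multiplet is attained on its superconformal primary.

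Let that primary have $\mathfrak{so}(6)$ highest weight $(h_1,h_2,h_3)$ and $SU(2)_R$ spin $j$. In these conventions, the classification of unitary multiplets [12, 13] states that
$$
\Delta=h_1+h_2+h_3+4j+c\ ,\qquad c\in\{0,2,4\}\cup[6,\infty)\ , \tag{4.1}
$$
where $c=0$ occurs only for scalars. Every weight of the primary has $J_1+J_2+J_3\le h_1+h_2+h_3$, so $P\ge2j+c/2$. This is at least $1$ unless $j=c=0$, which is the vacuum. This proves the lemma.

### 4.2 The Reconstruction Theorem

Fix primaries $\mathcal O_1,\dots,\mathcal O_N$ of any spins and dimensions, with $N\ge2$, and let $W^c$ be their connected Wightman function. We take them to be bosonic to avoid writing signs.

We call $f=f_1\otimes\dots\otimes f_N$ *admissible* if the test functions $f_a$ have compact, mutually spacelike supports. For a non-empty proper subset $I\subset\{1,\dots,N\}$ we write $p_I=\sum_{a\in I}p_a$, and we define
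$$
\mathcal P=\Big\{p\in\mathbb C^N:\ \sum_ap_a=0,\ \ p_I\notin(-\infty,-1]\cup[1,\infty)\ \text{ for all }I\Big\}\ . \tag{4.2}
$$
This domain is star-shaped about $0$. It contains the tube $\mathcal T$ on which all $|{\rm Re}\,p_I|<1$.

> **Theorem.** Assume (A1)–(A3). There is a family of distributions $\mathcal A(p;x)$ on distinct points of $\mathbb R^5$, holomorphic in $p\in\mathcal P$, with the following properties.
>
> **(i)** It satisfies (2.10) for every generator of every grade $m$, whenever all the $p+me_a$ lie in $\mathcal P$.
>
> **(ii)** On $\mathcal S_N$,
> $$W^c=\int_{(i\mathbb R)^{N-1}}\frac{dp_1\cdots dp_{N-1}}{(2\pi i)^{N-1}}\ e^{-i\sum_ap_ax_a^+}\,\mathcal A(p;x)\ .\tag{4.3}$$
>
> **(iii)** For ${\rm Im}\,k>0$, the tower
> $$\big\langle\Phi^{(1)}_{n_1}(x_1)\cdots\Phi^{(N)}_{n_N}(x_N)\big\rangle^c_k:=\delta_{0,\sum_an_a}\Big(\frac k{2\pi i}\Big)^{N-1}\mathcal A(kn;x)\tag{4.4}$$
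> obeys the $SU(1,3)\times U(1)$ Ward-Takahashi identities at coupling $k$. On $\mathcal S_N$ it satisfies
> $$\sum_{n\in\mathbb Z^N}e^{-ik\sum_an_ax_a^+}\big\langle\Phi^{(1)}_{n_1}\cdots\Phi^{(N)}_{n_N}\big\rangle^c_k=W^c+O(q)\ ,\qquad q=e^{-2\pi i/k}\ .\tag{4.5}$$
>
> **(iv)** The tower at any one such $k$ determines $\mathcal A$ and $W^c$ exactly.

The integral and the sum converge absolutely once smeared with an admissible $f$. For $|q|\le\frac12$, the constant in $O(q)$ depends on $f$ but not on $k$. Full correlators are sums of products of connected ones, and they inherit (iii).

The proof runs as follows. We first separate the operators by imaginary amounts in $x^+$. The gap makes the connected function decay exponentially, and locality joins its different orderings into one smooth function. We define $\mathcal A$ as the Laplace transform of this function. Parts (ii) and (iii) then follow from Fourier inversion and Poisson summation, and part (iv) from a uniqueness theorem for bounded holomorphic functions.

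### 4.3 Imaginary Null Separations

For a permutation $\pi$ and for ${\rm Re}\,\sigma_j\ge0$, set
$$
W_\pi(\sigma;f)=\langle0|\mathcal O_{\pi1}(f_{\pi1})\,e^{-\sigma_1P}\,\mathcal O_{\pi2}(f_{\pi2})\cdots e^{-\sigma_{N-1}P}\,\mathcal O_{\pi N}(f_{\pi N})|0\rangle\ . \tag{4.6}
$$
The operator $P$ is non-negative and commutes with $E$, so $e^{-\sigma P}$ is a contraction in each norm on $\mathcal D$. By (A1), $W_\pi$ is therefore bounded and continuous in $\sigma$, and holomorphic for ${\rm Re}\,\sigma_j>0$.

For a subset $B$ of the operators, let $W_{\pi,B}$ be (4.6) with the other operators replaced by the identity. The connected function is the usual sum over partitions,
$$
W^c_\pi=\sum_{\{B_1,\dots,B_r\}}(-1)^{r-1}(r-1)!\ W_{\pi,B_1}\cdots W_{\pi,B_r}\ . \tag{4.7}
$$
We claim that
$$
|W_\pi^c(\sigma;f)|\le C(f)\exp\Big(-\sum_j{\rm Re}\,\sigma_j\Big)\ . \tag{4.8}
$$
For supports in a fixed compact set, $C(f)$ can be taken to be a product of continuous seminorms of the $f_a$.

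To prove this, write $e^{-\sigma P}=|0\rangle\langle0|+R(\sigma)$. By (A3), $R(\sigma)$ has norm at most $e^{-{\rm Re}\,\sigma}$ in each norm on $\mathcal D$. In (4.7), replace each $e^{-\sigma_jP}$ by $|0\rangle\langle0|+\eta_jR(\sigma_j)$. The result is a polynomial in the $\eta_j$.

At $\eta_j=0$, every $W_{\pi,B}$ factorises between the first $j$ positions and the rest, so the connected function vanishes. Every monomial $\prod_j\eta_j^{d_j}$ therefore has all $d_j\ge1$. By (A1) its coefficient is bounded by a constant times $\exp(-\sum_jd_j{\rm Re}\,\sigma_j)$. Setting $\eta_j=1$ gives (4.8).

Now let $f$ be admissible and let ${\rm Re}\,\beta>0$. For $u\in\mathbb R^N$, choose $\pi$ with $u_{\pi1}\ge\dots\ge u_{\pi N}$ and define
$$
F_\beta(u;f)=W^c_\pi(\sigma;f)\ ,\qquad \sigma_j=\beta\,\big(u_{\pi j}-u_{\pi(j+1)}\big)\ . \tag{4.9}
$$
If some of the $u_a$ coincide, the possible choices of $\pi$ differ by reordering neighbouring operators with no exponential between them. By (A2) they give the same value. Thus $F_\beta$ is continuous, depends only on the differences of the $u_a$, and satisfies $F_\beta(0;f)=W^c(f)$.

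Where the $u_a$ are distinct, a derivative in $u_a$ replaces $\mathcal O_a$ by $\beta[P,\mathcal O_a]$. By (2.6),
$$
\partial_{u_a}F_\beta(u;f)=\beta\,F_\beta(u;\,i\partial_{x_a^+}f)\ . \tag{4.10}
$$
The differentiated test function is again admissible, so the right-hand side is continuous on all of $\mathbb R^N$. Hence $F_\beta$ is $C^1$, and by iteration it is smooth. By (4.8), $F_\beta$ and all its derivatives are
$$
O\Big(e^{-{\rm Re}\,\beta\,(\max_au_a-\min_au_a)}\Big)\ . \tag{4.11}
$$
In particular, $F_\beta$ is a Schwartz function on the hyperplane $u_N=0$.

### 4.4 Five-dimensional Correlators and Their Identities

For $p\in\mathcal T$, let $p_{\pi,j}=p_{\pi1}+\dots+p_{\pi j}$ and define
$$
\tilde{\mathcal A}(p;f)=\sum_\pi\int_0^\infty d^{N-1}\sigma\ e^{\sum_j\sigma_jp_{\pi,j}}\,W_\pi^c(\sigma;f)\ . \tag{4.12}
$$
By (4.8) and the kernel theorem, this is a distribution in the six-dimensional points that depends holomorphically on $p$.

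To continue it in $p$, rotate the contour of $\sigma_j$ to the ray of angle $\vartheta_j$, with $|\vartheta_j|\le\pi/2$. By (4.8), the rotated integral converges when
$$
{\rm Re}\big(e^{i\vartheta_j}(1-p_{\pi,j})\big)>0\quad\text{for all }j\ . \tag{4.13}
$$
By Cauchy's theorem, different angles give the same function where both integrals converge. Suitable angles exist whenever no $p_{\pi,j}$ lies in $[1,\infty)$, so $\tilde{\mathcal A}$ extends holomorphically to $\mathcal P$. Taking $\vartheta_j=\pm\pi/2$ also gives the bound
$$
|\tilde{\mathcal A}(p;f)|\le C(f)\sum_\pi\prod_j|{\rm Im}\,p_{\pi,j}|^{-1}\ . \tag{4.14}
$$

For admissible $f$ and $p\in\mathcal T$, the orderings in (4.12) combine into
$$
\tilde{\mathcal A}(p;f)=\int_{u_N=0}d^{N-1}u\ e^{p\cdot u}\,F_1(u;f)\ . \tag{4.15}
$$
We integrate (4.10) by parts in this expression. There are no boundary terms, by smoothness and (4.11). The case $a=N$ is included, since the integrand is invariant under a common shift of the $u_a$. We find
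$$
\big(\partial_{x_a^+}+ip_a\big)\tilde{\mathcal A}(p)=0\quad\text{on }\mathcal S_N\ ,\qquad a=1,\dots,N\ , \tag{4.16}
$$
and by analytic continuation this holds throughout $\mathcal P$.

The fibres of $\mathcal S_N$ are non-empty and connected. Hence there is a unique distribution $\mathcal A(p;x)$ on distinct points of $\mathbb R^5$ such that
$$
\tilde{\mathcal A}(p)=e^{-i\sum_ap_ax_a^+}\mathcal A(p;x)\quad\text{on }\mathcal S_N\ . \tag{4.17}
$$
This defines the five-dimensional correlators. Fourier inversion of (4.15) at $u=0$ proves part (ii).

For part (i), let $\hat G$ be the charge of grade $m$, normalised so that $[\hat G,\mathcal O]=L_G\mathcal O$. It satisfies $[P,\hat G]=-m\hat G$, and therefore
$$
\hat G\,e^{-\sigma P}=e^{-m\sigma}e^{-\sigma P}\hat G\ . \tag{4.18}
$$
Insert $\hat G$ next to the left vacuum in (4.6), with $\sigma_j=u_{\pi j}-u_{\pi(j+1)}$, and commute it through to the right vacuum. This gives $\sum_ae^{mu_a}L_G^{(a)}W_\pi=0$. The same holds for each $W_{\pi,B}$, with the sum restricted to $a\in B$. Applying this to the products in (4.7), we obtain
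$$
\sum_ae^{mu_a}L_G^{(a)}F_1(u)=0\ . \tag{4.19}
$$

Multiply by $e^{p\cdot u}$ with $\sum_ap_a=-m$, and integrate over $u$. Each term converges for $p$ near
$$
p^*=-\frac mN(1,\dots,1)\ , \tag{4.20}
$$
because every $p^*+me_a$ lies in $\mathcal T$. The result is $\sum_aL_G^{(a)}\tilde{\mathcal A}(p+me_a)=0$, which by (2.9) and (4.17) is (2.10).

The set of $p$ for which all the $p+me_a$ lie in $\mathcal P$ is star-shaped about $p^*$. The identity therefore extends to all of it, which proves part (i).

### 4.5 Summing the Towers

Let ${\rm Im}\,k>0$ and put $\beta=2\pi i/k$, so that ${\rm Re}\,\beta>0$ and $q=e^{-\beta}$. For integers $n_a$ summing to zero, each $kn_I$ is either zero or non-real. Hence $kn\in\mathcal P$, and part (i) gives the Ward-Takahashi identities for the tower (4.4).

Since ${\rm Re}\big(\beta(1-kn_I)\big)={\rm Re}\,\beta>0$, we may take $\vartheta_j=\arg\beta$ for every contour in (4.12). This gives
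$$
\beta^{1-N}\tilde{\mathcal A}(kn;f)=\int_{u_N=0}d^{N-1}u\ e^{2\pi i\,n\cdot u}\,F_\beta(u;f)\ . \tag{4.21}
$$
As $F_\beta$ is a Schwartz function, Poisson summation applies:
$$
\sum_{n:\ \sum_a n_a=0}\beta^{1-N}\tilde{\mathcal A}(kn;f)=\sum_{l\in\mathbb Z^N,\ l_N=0}F_\beta(l;f)\ . \tag{4.22}
$$
The left-hand side is the smeared sum in (4.5). The right-hand side is a sum over images with the complex period $2\pi/k$ in $x^+$, and its $l=0$ term is $W^c(f)$.

At most $(2r+1)^{N-1}$ vectors $l$ have $\max_al_a-\min_al_a=r$. By (4.8), the remaining terms are bounded by
$$
C(f)\sum_{r\ge1}(2r+1)^{N-1}|q|^r\ . \tag{4.23}
$$
This proves part (iii).

For part (iv), consider two families that are holomorphic on $\mathcal P$, obey (4.14), and have the same tower at $k$. Let $\mathcal B(p)$ be their difference, smeared with an admissible $f$.

The hyperplanes $n_I=0$ divide the real space $\sum_an_a=0$ into open cones. Choose linearly independent integer vectors $n^{(1)},\dots,n^{(N-1)}$ in one of these cones, and define
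$$
b(\mu)=\mathcal B\Big(\sum_j\mu_jn^{(j)}\Big)\ ,\qquad {\rm Im}\,\mu_j>\tfrac12{\rm Im}\,k\ . \tag{4.24}
$$
For each $I$, the integers $n_I^{(j)}$ are non-zero and have a common sign. Hence $|{\rm Im}\,p_I|\ge\frac12{\rm Im}\,k$, and $b$ is holomorphic and bounded by (4.14). It vanishes whenever every $\mu_j$ lies in $\{k,2k,3k,\dots\}$.

The zeros $\zeta$ of a non-zero bounded holomorphic function on the upper half-plane satisfy the Blaschke condition $\sum{\rm Im}\,\zeta/(1+|\zeta|^2)<\infty$. The points $rk-\frac i2{\rm Im}\,k$ with $r\ge1$ violate it. Applying this to one variable at a time gives $b=0$, and so $\mathcal B=0$ on the connected domain $\mathcal P$.

The tower therefore fixes $\mathcal A$, and (4.3) fixes $W^c$ on $\mathcal S_N$. A Wightman function is the boundary value of a function holomorphic in the forward tube, so it is determined by its restriction to any open set [14]. This completes the proof of the theorem.

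Fermionic operators are included by inserting the usual signs in (A2), (4.7), (4.9) and (4.12). The supercharges have $P$-charge $0$ or $\pm1$, so the argument leading to (4.19) also gives their identities.

### 4.6 Necessary and Sufficient Conditions for Enhancement

We now drop the assumption that a six-dimensional theory is given.

> **Claim 2.** Let $\mathcal A(p;x)$ be a family of distributions on distinct points, holomorphic on $\mathcal T$, and define $\tilde{\mathcal A}$ by (4.17). Suppose that for each admissible $f$, $\tilde{\mathcal A}(p;f)$ decays faster than any power of ${\rm Im}\,p$, locally uniformly in ${\rm Re}\,p$. Then the distribution (4.3) satisfies all the Ward-Takahashi identities of $\mathfrak{so}(2,6)$ on $\mathcal S_N$ if and only if $\mathcal A$ satisfies (2.10) for $\mathfrak h$ and for $D_\pm$.

The families constructed above meet the decay hypothesis, by (4.11) and (4.15).

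Apply a generator of grade $m$ to (4.3). In the term acting on the $a$-th point, move the contour within $\mathcal T$ to ${\rm Re}\,p=p^*+me_a$, and then relabel $p\to p+me_a$. All $N$ terms now share one contour:
$$
\sum_aL_G^{(a)}W^c=\int_{{\rm Re}\,p=p^*}\frac{d^{N-1}p}{(2\pi i)^{N-1}}\ e^{-ip\cdot x^+}\sum_aL_G^{(a)}(p_a+m)\,\mathcal A(p+me_a;x)\ . \tag{4.25}
$$

Suppose that (2.10) holds for $\mathfrak h$ and $D_\pm$. The generators that annihilate $W^c$ form a subalgebra. By (4.25) this subalgebra contains $\mathfrak h_{\mathbb C}$ and a non-zero element of each of $\mathbf 6_{\pm1}$. These two representations are irreducible, so by (2.8) the subalgebra is the whole conformal algebra.

Conversely, suppose that (4.25) vanishes, and smear it with an admissible $f$. Translating the $f_a$ by small real amounts $\epsilon_a$ in $x^+$ keeps $f$ admissible and multiplies the integrand by $e^{-ip\cdot\epsilon}$. The two-sided Laplace transform of the integrand in ${\rm Im}\,p$ therefore converges absolutely and vanishes near the origin. Hence the integrand vanishes on the contour, and (2.10) follows by holomorphy. This proves the claim.

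### 4.7 Two- and Three-point Functions

For scalars these correlators can be written down explicitly. With $B$ the Euler beta function and $\gamma>0$, define
$$
g_\gamma(p;\xi)=B\Big(\frac\gamma2+p,\frac\gamma2-p\Big)\,\xi^{\,p-\gamma/2}\,\bar\xi^{\,-p-\gamma/2}\ . \tag{4.26}
$$
The beta integral $\int du\,e^{pu}(2\cosh\frac u2)^{-\gamma}=B(\frac\gamma2+p,\frac\gamma2-p)$ and a contour shift give, at spacelike separation,
$$
\int_{-\infty}^\infty du\ e^{pu}\,s_{12}(x_{12}^+-iu)^{-\gamma}=e^{-ipx_{12}^+}g_\gamma(p;\xi_{12})\ ,\qquad |{\rm Re}\,p|<\frac\gamma2\ . \tag{4.27}
$$
The 2-point function $s_{12}^{-\Delta}$ therefore has $\mathcal A(p,-p)=g_\Delta(p;\xi_{12})$. In the notation of [1],
$$
\mathcal A=\frac{d(\Delta,p)}{(z_{12}\bar z_{12})^{\Delta/2}}\Big(\frac{z_{12}}{\bar z_{12}}\Big)^p\ ,\qquad d(\Delta,p)=\frac{e^{-i\pi p}\,\Gamma(\frac\Delta2+p)\,\Gamma(\frac\Delta2-p)}{2^\Delta\,\Gamma(\Delta)}\ . \tag{4.28}
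$$
This satisfies
$$
\Big(p+\frac\Delta2\Big)d(\Delta,p)=\Big(p-\frac\Delta2+1\Big)d(\Delta,p+1)\ ,
$$
which is the recurrence of [1], now for arbitrary $\Delta$ and complex $p$. The poles at positive $p$ have residues
$$
-\operatorname*{Res}_{p=\Delta/2+r}d(\Delta,p)=\frac{e^{-i\pi\Delta/2}}{2^\Delta}\binom{\Delta+r-1}{r}\ ,\qquad r=0,1,2,\dots \tag{4.29}
$$
For even $\Delta$ these poles lie at integers, and their residues are the binomial coefficients found in [1, 3]. The known tower at $k=1$ is thus contained in (4.28) as a set of residues.

A scalar 3-point function is $C_{123}\,s_{12}^{-\gamma_{12}}s_{23}^{-\gamma_{23}}s_{31}^{-\gamma_{31}}$, where $\gamma_{12}=\frac12(\Delta_1+\Delta_2-\Delta_3)$ and cyclically. When the $\gamma_{ab}$ are positive and the $p_a$ are imaginary, the convolution theorem applied to (4.27) gives
$$
\mathcal A(p;x)=C_{123}\int_{-i\infty}^{i\infty}\frac{d\nu}{2\pi i}\prod_{(ab)=(12),(23),(31)}g_{\gamma_{ab}}\Big(\nu+\frac{p_a-p_b}3;\ \xi_{ab}\Big)\ . \tag{4.30}
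$$
The variable $\nu$ couples to the positions only through $\arg\xi_{12}+\arg\xi_{23}+\arg\xi_{31}$. Equation (4.30) therefore fixes the function of this invariant phase that $SU(1,3)\times U(1)$ leaves undetermined, with no integrality condition on the dimensions.

## 5 Conclusions and Open Problems

We have shown that five-dimensional correlators with $SU(1,3)\times U(1)$ symmetry encode every correlation function of local operators in a six-dimensional superconformal theory obeying (A1) and (A2). This includes 4-point and higher functions of interacting theories, with their anomalous dimensions. The same holds without supersymmetry whenever $P$ has the gap (A3).

In this construction the six-dimensional correlators are obtained in two ways. One is the strong coupling limit $k\to0$ along the positive imaginary axis, where the corrections are exponentially small. The other is exact, and interpolates the tower at a single non-real $k$. The topological identities become difference equations for the interpolating function, and Claim 2 shows that two of them suffice.

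It remains open whether the interacting path integral produces these solutions, or others with the same limit. Answering this requires a choice of integration contour at complex $k$ and a classification of instanton operators of general charge. We have also said nothing about contact terms, or about five-manifolds other than $\mathbb R^5$ and $S^5$, where a quantisation condition on $k$ may return. A supersymmetric calculation of instanton-sector 2- or 3-point functions could be compared directly with (4.28) and (4.30).

## References

[1] N. Lambert, A. Lipstein, R. Mouland and P. Richmond, *Five-Dimensional Path Integrals for Six-Dimensional Conformal Field Theories*, arXiv:2109.04829.

[2] N. Lambert, A. Lipstein and P. Richmond, *Non-Lorentzian M5-brane Theories from Holography*, arXiv:1904.07547.

[3] N. Lambert, A. Lipstein, R. Mouland and P. Richmond, *Five-Dimensional Non-Lorentzian Conformal Field Theories and their Relation to Six-Dimensions*, arXiv:2012.00626.

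[4] N. Lambert, A. Lipstein and R. Mouland, *Six-Dimensional Correlators From a Five-Dimensional Operator Product Expansion*, arXiv:2401.07932.

[5] N. Lambert, R. Mouland and T. Orchard, *Non-Lorentzian SU(1,n) Spacetime Symmetry in Various Dimensions*, arXiv:2112.14860.

[6] J. Smith, *Fermions with SU(1,n) Spacetime Symmetry*, arXiv:2307.16624.

[7] W. Melton, A. Strominger and T. Wang, *Conformal Field Theory with Periodic Time*, arXiv:2512.09089.

[8] G. Baym and N. D. Mermin, *Determination of Thermodynamic Green's Functions*, J. Math. Phys. **2** (1961) 232.

[9] H.-C. Kim, J. Kim and S. Kim, *Instantons on the 5-sphere and M5-branes*, arXiv:1211.0144.

[10] Z. Komargodski, A. Miscioscia and F. K. Popov, *Regge's Inferno*, arXiv:2603.10197.

[11] M. Lüscher and G. Mack, *Global Conformal Invariance in Quantum Field Theory*, Commun. Math. Phys. **41** (1975) 203.

[12] S. Minwalla, *Restrictions Imposed by Superconformal Invariance on Quantum Field Theories*, arXiv:hep-th/9712074.

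[13] C. Córdova, T. T. Dumitrescu and K. Intriligator, *Multiplets of Superconformal Symmetry in Diverse Dimensions*, arXiv:1612.00809, Table 23.

[14] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That*, Benjamin (1964).
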